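\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title{Convex cones and SAGBI bases beyond the permutation basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sg}{\mathfrak{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{abstract}
  In the permutation basis, the invariants of a permutation group have
  a finite SAGBI basis exactly when the group is generated by
  transpositions. We extend this criterion, in characteristic zero and
  for every term order, to finite linear groups which permute blocks of
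  variables. In particular, the invariants of three or more vectors
  under a non-abelian group have no finite SAGBI basis, whichever basis
  is chosen for each vector. This fails in positive characteristic. For
  the lexicographic and degree reverse lexicographic orders we allow
  arbitrary linear coordinates, and obtain permutation groups with no
  finite SAGBI basis in any of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field, and let $G$ be a finite group acting linearly on a
vector space $L$ with basis $x_1,\dots,x_n$. We write
$\K[L]=\K[x_1,\dots,x_n]$ for the polynomial ring whose linear forms are
the elements of $L$, and $\K[L]^G$ for the ring of invariants. Fix an
admissible term order, and number the variables so that $x_1>\dots>x_n$.
A \emph{SAGBI basis} of $\K[L]^G$ is a set of invariants whose initial
monomials generate the monoid of initial monomials of all invariants;
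see~\cite[Chapter~11]{Sturmfels} for background.

The subspaces $L_{>k}:=\K x_{k+1}+\dots+\K x_n$ form a complete flag of
$L$. We denote by $B(L)$ its stabilizer in $G$, which consists of the
elements acting by triangular matrices, and by $N(L):=[G:B(L)]$ the
number of its translates.

G\"obel~\cite{Goebel.1998} proved the following theorem for the
lexicographic order. The general case is due independently to
Kuroda~\cite{Kuroda}, to Reichstein~\cite{Reichstein}, who treats all
multiplicative actions, and to Thi\'ery and Thomass\'e~\cite{TT}.

\begin{thm}
  \label{thm.old}
  Suppose that $G$ is a group of permutations of the variables. For any
  term order, $\K[L]^G$ has a finite SAGBI basis if and only if $G$ is
  generated by transpositions.
\end{thm}

The choice of variables matters. Triangular groups always have a finite
SAGBI basis~\cite{SW}, and so do suitable conjugates of the alternating
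groups over $\C$, for the lexicographic order~\cite{Goebel.2002}.
Thi\'ery and Thomass\'e ask which permutation groups have a finite SAGBI
basis once the basis of $L$ may be chosen freely. We know of no earlier
result which excludes any group, even for one fixed term order.

We first extend theorem~\ref{thm.old} from permutations of variables to
permutations of blocks. A \emph{system of blocks} is a decomposition
$L=L_1\oplus\dots\oplus L_r$ into nonzero subspaces which are spanned by
variables and permuted by $G$. Nothing is assumed about the linear maps
that $G$ induces between the blocks.

\begin{thm}
  \label{thm.blocks}
  Let $\K$ have characteristic zero. Let $L_1,\dots,L_r$ be a system of
  blocks, and let $\Pi$ be the permutation group induced on it by $G$.
  For any term order, $\K[L]^G$ has a finite SAGBI basis if and only if
  the following conditions hold:
  \begin{enumerate}
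  \item[(i)] $\Pi$ is generated by transpositions, and fixes every block
    of dimension at least~$2$;
  \item[(ii)] $\K[L_i]^G$ has a finite SAGBI basis whenever
    $\dim L_i\geq 3$;
  \item[(iii)] $N(L)=|\Pi|\prod_{\dim L_i\geq2}N(L_i)$.
  \end{enumerate}
  In any characteristic, (i) is necessary and the three conditions
  together are sufficient.
\end{thm}

When all blocks are lines, (ii) is void and (iii) is automatic, so we
recover theorem~\ref{thm.old}, for all monomial groups. For a
permutation group, the theorem allows an arbitrary change of basis
inside each orbit of variables, and reduces the question for such bases
to the transitive case. For invariants of three or more vectors, this
gives a complete answer.

\begin{cor}
  \label{cor.vectors}
  Let $\K$ have characteristic zero, and let $L$ be the sum of $m\geq3$
  copies of a representation $W$ of $G$. One can choose a basis in each
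  copy and a term order so that $\K[L]^G$ has a finite SAGBI basis if
  and only if $G$ is diagonalizable on~$W$.
\end{cor}

The bound $m\geq3$ is optimal. Over the reals we also obtain linear
groups for which no choice whatsoever succeeds.

\begin{cor}
  \label{cor.real}
  Let a group of at least three plane rotations act diagonally on
  $L=(\R^2)^m$, where $m\geq2$. Then $\R[L]^G$ has no finite SAGBI basis,
  for any basis of $L$ and any term order.
\end{cor}

For the two most common term orders, we can remove all hypotheses on the
basis.

\begin{thm}
  \label{thm.anybasis}
  Suppose that, in some basis of $L$, the ring $\K[L]^G$ has a finite
  SAGBI basis for the lexicographic or the degree reverse lexicographic
  order.
  \begin{enumerate}
  \item[(a)] The composition factors of $L$ of dimension at least $2$
    have total dimension at most $|G|$.
  \item[(b)] If $\K$ is algebraically closed of characteristic zero,
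    each irreducible representation of dimension $e\geq2$ occurs at most
    $e$ times in $L$.
  \end{enumerate}
\end{thm}

Let, for instance, a subgroup $G$ of $\sg_d$ permute $m$ sets of $d$
variables simultaneously. If $\K=\C$ and $m\geq d$, there is a finite
SAGBI basis for one of these two orders in some basis if and only if $G$
is abelian. If $\K$ is arbitrary and $m>|G|/2$, there is one if and only
if $G$ is triangularizable. For these actions and orders, this answers
the question of~\cite{TT}.

One would like to have theorem~\ref{thm.blocks} in every characteristic,
and theorem~\ref{thm.anybasis}(a) for every term order. Both statements
are false.

\begin{thm}
  \label{thm.charp}
  Let $\K$ have positive characteristic, and let $W$ be a
  two-dimensional representation of $G$ in which some line has at least
  three translates. For every $m$, the ring $\K[W^{\oplus m}]^G$ has a
  finite SAGBI basis for a suitable basis of $W$ and a suitable term
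  order.
\end{thm}

We do not know whether theorem~\ref{thm.anybasis} holds for all term
orders in characteristic zero, and the question of~\cite{TT} remains
open in its full generality.

As in~\cite{Kuroda,Reichstein,TT}, we work with the convex cone spanned
by the initial exponents. For a linear group this cone is no longer
given by explicit inequalities, but its volume can still be computed;
this is done in section~2. Section~3 shows that (i) is necessary. In
section~4, a residue argument shows that the cone of a direct sum can be
polyhedral only if it is a product, which yields
theorem~\ref{thm.blocks} and the corollaries. Sections~5 and~6 prove
theorems~\ref{thm.anybasis} and~\ref{thm.charp}.

\section{Initial cones}

For a nonzero polynomial $f$, let $\nu(f)\in\N^n$ be the exponent of its
initial monomial. We compare exponents by the term order, and put
\begin{displaymath}
  \mu(f):=\max_{g\in G}\nu(gf).
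\end{displaymath}
Let $S$ be the monoid of the $\nu(f)$ with $f$ invariant. The
\emph{initial cone} $C=C(L,G)$ is the set of non-negative real
combinations of elements of $S$; it need not be closed. We call a cone
\emph{polyhedral} if finitely many vectors generate it.

Replacing each $x_i$ by a linear form with initial monomial $x_i$ changes
neither $\nu$ nor the flag. After such a \emph{triangular change of
variables}, any given subspace of $L$ is spanned by variables. The same
holds for both summands of a decomposition of $L$, provided that the
projections preserve the flag.

The \emph{volume} of a convex cone $C'\subseteq\R_+^n$ is
$\vol C':=\int_{C'}e^{-|u|}\,du$, where $|u|:=\sum u_i$. It is
multiplicative on products, and the cone generated by a basis
$v_1,\dots,v_n$ has volume $|\det(v_1,\dots,v_n)|/\prod|v_i|$. Two nested
convex cones with the same positive volume are equal as soon as the
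smaller one is closed.

\begin{lem}
  \label{lem.cone}
  \begin{enumerate}
  \item[(a)] $\K[L]^G$ has a finite SAGBI basis if and only if $C$ is
    polyhedral.
  \item[(b)] $\mu(f)\in C$ for every nonzero polynomial $f$.
  \item[(c)] $\vol C=1/N(L)$.
  \end{enumerate}
  In particular, if $C$ contains a polyhedral cone of volume at least
  $1/N(L)$, then it equals that cone, and there is a finite SAGBI basis.
\end{lem}

\begin{proof}
  (a) One implication is clear. If $C$ is polyhedral, it is spanned by a
  finitely generated submonoid $S'$ of $S$. By Gordan's lemma,
  $\K[C\cap\Z^n]$ is a finite module over the noetherian ring $\K[S']$.
  Hence so is $\K[S]$, and $S$ is finitely generated.

  (b) If exactly $k$ elements of $G$ attain the maximum, the $k$-th
  elementary symmetric function of the family $(gf)_{g\in G}$ is an
  invariant with initial exponent $k\mu(f)$.

  (c) We may assume that the action is faithful. The map $-\nu$ extends
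  to a valuation of the fraction field $\K(L)$, and the value group of
  $\K(L)^G$ is the lattice $\Z S$, which has finite index in $\Z^n$. The
  number of $u\in S$ with $|u|\leq d$ is the dimension of the space of
  invariants of degree at most $d$, so it is asymptotic to
  $d^n/(n!\,|G|)$~\cite[\S2.4]{Benson}. By the volume formula for
  semigroups of lattice points~\cite[\S1]{KK}, it is also asymptotic to
  $d^n\vol C/(n!\,[\Z^n:\Z S])$. Thus
  \begin{displaymath}
    \vol C=[\Z^n:\Z S]/|G|.
  \end{displaymath}
  Apply this to $B:=B(L)$ in place of $G$. By (b) applied to the
  variables, its cone is $\R_+^n$, so the value group of $\K(L)^B$ has
  index $|B|$.

  An element of $G$ preserves the valuation ring if and only if it
  preserves $\nu$, because an ordered group has no nontrivial
  automorphism of finite order. So $B$ is the decomposition group of the
  valuation. The decomposition field of a Galois extension has the same
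  value group as the base field~\cite[Chapter~VI, \S12]{ZS}. Hence
  $[\Z^n:\Z S]=|B|$.
\end{proof}

We also need the standard fact that a finite SAGBI basis survives a
perturbation of the order. For a weight vector $w$, let $\init_w f$ be
the sum of the terms of $f$ of largest weight.

\begin{lem}
  \label{lem.weights}
  Suppose that $C$ is polyhedral, and let $h$ be a nonzero polynomial.
  There is a nonempty open cone of positive weight vectors $w$ such that
  $\init_w h$ is the initial term of $h$, and the forms $\init_w f$,
  $f\in\K[L]^G$, span $\K[S]$.
\end{lem}

\begin{proof}
  Take the positive weights which select the initial terms of $h$ and of
  the elements of a finite homogeneous SAGBI basis. They form an open
  cone, which is nonempty because any finite set of comparisons in a
  term order is realized by a weight~\cite[Chapter~1]{Sturmfels}. The
  span of the forms $\init_w f$ then contains $\K[S]$, and both spaces
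  have the Hilbert function of $\K[L]^G$.
\end{proof}

Here are two applications of lemma~\ref{lem.cone}. First let $n=2$ and
$N=N(L)$. The cone $C$ contains $\mu(x_1)=(1,0)$. It also contains
$\mu(q)=(N-1,1)$, where $q$ is a product of generators of the $N$
translates of $\K x_2$. These vectors span a cone of volume $1/N$, so in
two variables there is always a finite SAGBI basis.

Next let $\sg_3$ permute $x_1,x_2,x_3$ and $x'_1,x'_2,x'_3$
simultaneously, over $\C$. Let $\omega$ be a primitive cube root of
unity, and take as variables $t=\sum x_i$, $t'=\sum x'_i$, and
\begin{align*}
  z&=x_1+\omega x_2+\omega^2x_3, & a&=x'_1+x'_2-2x'_3,\\
  \bar z&=x_1+\omega^2x_2+\omega x_3, & b&=x'_1-x'_2,
\end{align*}
with $z>\bar z$ and $a>b$. Then $N(L)=6$. The initial exponents of the
invariants $t$, $t'$, $z\bar z$, $z^3+\bar z^3$, $a^2+3b^2$ and
$b^2(a^2-b^2)^2$ span a cone of volume $\frac12\cdot\frac13$, so there is
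a finite SAGBI basis. Thus corollary~\ref{cor.vectors} fails for $m=2$,
and the bound of theorem~\ref{thm.anybasis}(b) is attained for $e=2$.

\section{Infiniteness of SAGBI bases of imprimitive groups}

In this section the characteristic is arbitrary.

\begin{lem}
  \label{lem.blocks}
  If $C$ is polyhedral, every system of blocks satisfies condition (i)
  of theorem~\ref{thm.blocks}.
\end{lem}

\begin{proof}
  By lemma~\ref{lem.weights}, we may assume that the order is defined by
  a single weight vector $w$ whose entries are linearly independent over
  $\Q$. Let $G_0$ be the kernel of $G\to\Pi$, and let
  $C_0:=C(L,G_0)\supseteq C$. Let $\delta:\R^n\to\R^r$ sum the
  coordinates in each block, so that $x^u$ has multidegree $\delta(u)$.

  The multihomogeneous components $f_d$ of a $G$-invariant $f$ are
  $G_0$-invariant, and $gf_d=f_{\sigma d}$ when $g$ induces
  $\sigma\in\Pi$. Hence, if $u=\nu(f)$ and $d=\delta(u)$,
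  \begin{equation}
    \label{eq.component}
    \nu(f_d)=u,\qquad\text{and}\qquad
    \nu(gf_d)<u\quad\text{whenever }\sigma d\ne d.
  \end{equation}

  \emph{The facets of $C$.} Let $F$ be a facet, with defining inequality
  $\xi\geq0$. For $\sigma\neq1$, the subspace
  $\{u:\sigma\delta(u)=\delta(u)\}$ has codimension $1$ if $\sigma$ is a
  transposition, and at least $2$ otherwise. Since $S\cap F$ contains a
  free monoid of rank $n-1$, there are two cases. Either $F$ spans the
  hyperplane $\delta_a=\delta_b$ for a transposition $(a,b)\in\Pi$, or
  there is an invariant $f$ such that $u=\nu(f)$ lies in $F$ and
  $d=\delta(u)$ has trivial stabilizer in $\Pi$.

  In the second case, let $h$ be any nonzero $G_0$-invariant. As the
  order is given by $w$, \eqref{eq.component} implies that
  $\mu(f_d^kh)=ku+\nu(h)$ for large $k$. This vector lies in $C$, so
  $\xi(\nu(h))\geq0$. Thus $\xi\geq0$ on all of $C_0$. We conclude that
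  \begin{displaymath}
    C=C_0\cap\delta^{-1}(D),
  \end{displaymath}
  where $D\subseteq\R_+^r$ is defined by some inequalities $d_a\geq d_b$
  with $(a,b)\in\Pi$. The cone $D$ has nonempty interior because $C$
  does.

  \emph{The group $\Pi$.} For $d\in D\cap\N^r$, the fibre
  $C_0\cap\delta^{-1}(d)=C\cap\delta^{-1}(d)$ is a rational polytope. It
  is nonempty by lemma~\ref{lem.cone}(b) for $G_0$. Let $m(d)$ be the
  minimum of $w\cdot u$ on it. This minimum is attained at a rational
  point, a positive multiple of which lies in $S$. If $\sigma d\neq d$
  also lies in $D$, then \eqref{eq.component} gives $m(\sigma d)<m(d)$.
  By symmetry $m(d)<m(\sigma d)$, which is absurd. So $D$ meets each
  $\Pi$-orbit of $\N^r$ at most once.

  Let $\Pi'$ be the subgroup generated by the transpositions of $\Pi$.
  The cone $D$ is a union of closed chambers of $\Pi'$ in $\R_+^r$, and
  each chamber meets every $\Pi'$-orbit. Considering a vector with
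  distinct entries, we see that $\Pi=\Pi'$ and that $D$ is a single
  chamber. It therefore orders totally each $\Pi$-orbit of blocks.

  \emph{The blocks which move.} Suppose that $\Pi$ moves $L_a$, and that
  $\dim L_a\geq2$. Let $L_b$ be adjacent to $L_a$ in the order on its
  orbit, and let $g\in G$ induce $\tau=(a,b)$. Choose $e>0$ such that
  every $\K[L_i]^{G_0}$ contains a nonzero form $h_i$ of degree $e$, and
  $\K[L_a]^{G_0}$ contains two linearly independent ones. For
  $k\in\N^r$, put
  \begin{displaymath}
    h^k:=\prod_i h_i^{k_i},\qquad
    \lambda(k):=w\cdot\bigl(\nu(h^k)-\nu(gh^k)\bigr).
  \end{displaymath}
  The function $\lambda$ extends to a linear form on $\R^r$.

  Let $k$ have distinct entries. The multidegree of $\mu(h^k)\in C$ is
  the unique point of $D$ in the orbit of $ek$. Hence
  $\mu(h^k)=\nu(h^k)$ if $k\in D$, and $\mu(h^k)=\nu(gh^k)$ if
  $k\in\tau D$. By density, $\lambda\geq0$ on $D$ and $\lambda\leq0$ on
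  $\tau D$. So $\lambda$ vanishes on the span of $D\cap\tau D$, which is
  the hyperplane $k_a=k_b$.

  As the entries of $w$ are independent, it follows that
  $\nu(h_ah_b)=\nu(g(h_ah_b))$. The coordinates in the block $L_a$ give
  $\nu(h_a)=\nu(gh_b)$. But $h_a$ can be chosen with two different
  initial exponents while $h_b$ stays fixed, a contradiction.
\end{proof}

\section{SAGBI bases of direct sums}

The following lemma is the only place in the proof of
theorem~\ref{thm.blocks} where the characteristic is used. Like the
Euler--Jacobi theorem, it rests on the fact that the trace of a regular
differential form is regular. We abbreviate
$dx_1\wedge\dots\wedge dx_n/(x_1\cdots x_n)$ to $dx/x$.

\begin{lem}
  \label{lem.residue}
  Suppose that $\K$ has characteristic zero, that $n\geq2$, and that $C$
  is polyhedral. Let $h\neq0$ be a polynomial divisible by
  $x_1\cdots x_n$, such that the form $h\,dx/x$ is $G$-invariant. If
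  $a:=\nu(h)$ belongs to $S$, then $a$ is not in the relative interior
  of a facet of $C$.
\end{lem}

\begin{proof}
  We may assume that the action is faithful and that $h$ has initial
  term $x^a$. Let $R:=\K[L]^G$, and let $E$ and $\bar E$ be the fraction
  fields of $R$ and $\K[S]$. Choose an integer weight $w$ as in
  lemma~\ref{lem.weights}; in this proof, degrees are taken with respect
  to $w$. Choose a homogeneous system of parameters $y_1,\dots,y_n$ of
  $\K[S]$, and invariants $p_j$ with $\init_w p_j=y_j$. Consider the Rees
  algebra of $R$ and its polynomial subring
  \begin{displaymath}
    \mathcal R:=\bigoplus_{d\geq0}\{f\in R:\deg f\leq d\}\,\tau^d,
    \qquad
    \mathcal A:=\K[\tau,p_1\tau^{\deg p_1},\dots,p_n\tau^{\deg p_n}].
  \end{displaymath}
  Their reductions modulo $\tau$ are $\K[S]$ and $\K[y]$. By the graded
  Nakayama lemma, $\mathcal R$ is finite over $\mathcal A$. Hence $R$ and
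  $\K[L]$ are finite over $\K[p]$.

  \emph{Traces on $R$.} Put $J:=\det(x_i\,\partial p_j/\partial x_i)$ and
  $\bar J:=\det(x_i\,\partial y_j/\partial x_i)$. By the Jacobian
  criterion $\bar J\neq0$, so $\init_wJ=\bar J$. The function $h/J$ is
  the quotient of the invariant forms $h\,dx/x$ and
  $dp_1\wedge\dots\wedge dp_n$, so it lies in $E$. The different of
  $\K[L]$ over $\K[p]$ is generated by the Jacobian determinant
  $J/(x_1\cdots x_n)$. Thus, for $b\in R$, the trace of $bh/J$ from
  $\K(L)$ to $\K(p)$ lies in $\K[p]$. Dividing by $|G|$, we get
  \begin{equation}
    \label{eq.trace}
    \Tr_{E/\K(p)}(bh/J)\in\K[p]\qquad\text{for all }b\in R.
  \end{equation}

  \emph{Traces on $\K[S]$.} Let $\mathcal O$ be the discrete valuation
  ring $\mathcal A_{(\tau)}$. The algebra
  $\mathcal O':=\mathcal R\otimes_{\mathcal A}\mathcal O$ is finite and
  torsion free over $\mathcal O$, hence free. Its reduction modulo $\tau$
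  is the field $\bar E$, so it is local.

  Let $b\in R$ be nonzero, and let $k:=\deg(bh)-\deg J$. Writing $bh/J$
  as a quotient of two invariants, we see that $\tau^kbh/J$ belongs to
  $\mathcal O'$ and reduces to $(\init_wb)\,x^a/\bar J$.
  By~\eqref{eq.trace}, its trace lies in
  $\mathcal O\cap\mathcal A[\tau^{-1}]=\mathcal A$. The trace of a free
  algebra commutes with reduction. By linearity, we obtain
  \begin{equation}
    \label{eq.trace0}
    \Tr_{\bar E/\K(y)}(b\,x^a/\bar J)\in\K[y]
    \qquad\text{for all }b\in\K[S].
  \end{equation}
  Let $Y$ be the normalization of $\operatorname{Spec}\K[S]$. It is a
  toric variety, finite over $\mathbb A^n=\operatorname{Spec}\K[y]$.
  Since $dy_1\wedge\dots\wedge dy_n=\bar J\,dx/x$,
  equation~\eqref{eq.trace0} says that the rational form
  $\eta_b:=b\,x^a\,dx/x$ on $Y$ has a regular trace on $\mathbb A^n$.

  \emph{The residue.} Suppose that $a$ lies in the relative interior of
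  a facet $F$, and let $D$ be the corresponding divisor of $Y$. Up to a
  nonzero constant, $dx/x$ is the invariant volume form of the torus of
  $Y$. Its poles are the divisors of the facets, and they are simple.
  The function $x^a$ vanishes on all these divisors except $D$. So the
  only possible pole of $\eta_b$ is a simple pole along $D$. Its residue
  is $(bx^a)|_D\,\omega$, where $\omega$ is a nonzero invariant
  $(n-1)$-form on the torus of $D$.

  Let $D_0=\operatorname{Spec}\K[S\cap F]$ and $Z$ be the images of $D$
  in $\operatorname{Spec}\K[S]$ and in $\mathbb A^n$. The map $D\to D_0$
  is an isogeny on the tori, so $\omega$ is the pullback of a nonzero
  rational form $\omega_0$ on $D_0$. Since $a\in S$, the function
  $(bx^a)|_D$ also comes from $D_0$. For forms with simple poles, the
  residue of the trace along $Z$ is the sum of the traces of the residues
  along the divisors above $Z$. Therefore
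  \begin{displaymath}
    0=\Res_Z\Tr\eta_b
    =[\K(D):\K(D_0)]\;
    \Tr_{\K(D_0)/\K(Z)}\bigl(b|_{D_0}\,x^a\omega_0\bigr)
  \end{displaymath}
  for all $b\in\K[S]$. The functions $b|_{D_0}$ span $\K(D_0)$ over
  $\K(Z)$, and $x^a\omega_0\neq0$. This contradicts the nondegeneracy of
  the trace form.
\end{proof}

\begin{lem}
  \label{lem.sum}
  Let $L=M_1\oplus\dots\oplus M_s$, where each $M_i$ is $G$-stable and
  spanned by variables. If every $C(M_i,G)$ is polyhedral and
  $N(L)=\prod N(M_i)$, then $C$ is polyhedral. In characteristic zero
  the converse holds.
\end{lem}

\begin{proof}
  The cone $C$ contains $\prod C(M_i,G)$, whose volume is
  $1/\prod N(M_i)$. So the first assertion follows from
  lemma~\ref{lem.cone}.

  For the converse we may assume, by induction, that $s=2$. Split vectors
  as $u=u'+u''$ and the differential as $d=d'+d''$, according to the two
  groups of variables. The ring $\K[L]^G$ is bigraded, so $C(M_1,G)$ and
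  $C(M_2,G)$ are the faces $u''=0$ and $u'=0$ of $C$. In particular they
  are polyhedral.

  Suppose that the equation $\xi$ of a facet $F$ of $C$ involves both
  groups of coordinates. The linear form $u\mapsto\xi(u')$ is then not a
  multiple of $\xi$, so $\xi(u_0')\neq0$ for some $u_0\in S\cap F$.
  Choose linearly independent vectors $u_1,\dots,u_{n-1}$ in $S\cap F$,
  and invariants $f_0,\dots,f_{n-1}$ with initial terms $x^{u_j}$. The
  form
  \begin{displaymath}
    d'f_0\wedge df_1\wedge\dots\wedge df_{n-1}=:h\,dx/x
  \end{displaymath}
  is polynomial and $G$-invariant. Let $a:=u_0+\dots+u_{n-1}$. No
  monomial of $h$ exceeds $x^a$, and the coefficient of $x^a$ is the
  nonzero integer $\det(u_0',u_1,\dots,u_{n-1})$. So $\nu(h)=a$. But $a$
  lies in $S$ and in the relative interior of $F$, contrary to
  lemma~\ref{lem.residue}.

  Each facet inequality thus involves only one group of coordinates.
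  Hence $C=C(M_1,G)\times C(M_2,G)$, and it remains to compare volumes.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm.blocks}]
  By lemma~\ref{lem.blocks}, we may assume (i). Let $M$ be the sum of the
  blocks of dimension $1$. The group $G$ acts on $M$ by monomial
  matrices, so $N(M)=|\Pi|$. If the exponents of a monomial
  $x^u\in\K[M]$ are non-increasing along each orbit of variables, then
  $\mu(x^u)=u$. These vectors span a chamber of $\Pi$, which has volume
  $1/|\Pi|$, so $C(M,G)$ is polyhedral. The cones of the blocks of
  dimension $2$ are polyhedral by section~2. Now apply
  lemma~\ref{lem.sum} to $M$ and the blocks of dimension at least~$2$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor.vectors}]
  A diagonal group has cone $\R_+^n$. Conversely, suppose that there is a
  finite SAGBI basis. We may assume that $W$ is faithful. Let $B_i$ be
  the stabilizer of the flag of the $i$-th copy. By Maschke's theorem
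  $B_i$ is diagonalizable, hence abelian.

  We have $B(L)=\bigcap B_i$, so lemma~\ref{lem.sum} says that $G$ is
  transitive on $\prod G/B_i$. In particular $G=B_2B_3$ and
  $G=B_1(B_2\cap B_3)$. The first equality shows that $B_2\cap B_3$ is
  central. By the second, $G$ is generated by commuting diagonalizable
  elements.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor.real}]
  View $L$ as $\C^m$, with $G\subset\C^*$. Given a basis and an order,
  let $v=x_n$, and let $P$ be the largest member of the flag which does
  not contain $iv$. Take a real linear form $\ell$ on $L$ with
  $\ell(P)=0$ and $\ell(iv)=1$. Then
  $z\mapsto\ell(iz)v+\ell(z)iv$ is a $\C$-linear projection onto $\C v$
  which preserves the flag.

  After a triangular change of variables, lemma~\ref{lem.sum} applies to
  the image $M_1$ and the kernel $M_2$ of this projection. Only real
  scalars stabilize a real line, so $N(L)$, $N(M_1)$ and $N(M_2)$ are all
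  equal to $[G:G\cap\{\pm1\}]>1$. Hence $N(L)\neq N(M_1)N(M_2)$.
\end{proof}

\section{Infiniteness of SAGBI bases in every basis}

In this section the field and the basis are arbitrary. We split off
from $L$ a representation $Q$, leaving a smaller representation $L'$.
For the lexicographic order, put
\begin{displaymath}
  P:=L_{>1},\qquad L':=\bigcap_{g\in G}gP,\qquad Q:=L/L'.
\end{displaymath}
For the degree reverse lexicographic order, put
\begin{displaymath}
  P:=\K x_n,\qquad Q:=\sum_{g\in G}gP,\qquad L':=L/Q.
\end{displaymath}
Let $H$ be the stabilizer of $P$. Then $Q\neq0$, and either $Q$ or its
dual is spanned by the translates of an $H$-stable line. After a
triangular change of variables, the subspace $L'$ in the first case, and
$Q$ in the second, is spanned by variables. In both cases $L'$ inherits a
basis $(x_j)_{j\in I}$ and a term order of the same kind.

\begin{lem}
  \label{lem.peel}
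  If $C$ is polyhedral, then $C(L',G)$ is polyhedral and $G=H\,B(L')$.
\end{lem}

\begin{proof}
  We show that $C(L',G)$ is polyhedral and equal to $C(L',H)$. By
  lemma~\ref{lem.cone}(c), the flag of $L'$ then has as many translates
  under $H$ as under $G$, which gives $G=H\,B(L')$. The inclusion
  $C(L',G)\subseteq C(L',H)$ is clear.

  \emph{Lexicographic order.} An invariant whose initial monomial does
  not involve $x_1$ lies in $\K[P]$, hence in $\bigcap\K[gP]=\K[L']$. So
  $C(L',G)$ is the face $u_1=0$ of $C$.

  For each $g\notin H$, choose a linear form in $g^{-1}P\setminus P$, and
  let $h$ be the product of these forms. The degree of $gh$ in $x_1$
  equals $\deg h$ if $g\in H$, and is smaller otherwise. Let
  $b\in\K[L']^H$ be nonzero. No translate of $b$ involves $x_1$, so
  $\mu(hb^k)=\nu(h)+k\nu(b)$ for all $k$. Since $C$ is closed, it
  contains $\nu(b)$. Hence $\nu(b)\in C(L',G)$.

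  \emph{Degree reverse lexicographic order.} Let $G_k$ be the common
  stabilizer of the $L_{>j}$ with $j\geq k$. Thus $G_n=G$, $G_{n-1}=H$
  and $G_0=B(L)$. The group $G_k$ acts on
  $\K[L/L_{>k}]=\K[x_1,\dots,x_k]$. In this ring, let $q_k$ be a product
  of generators of the distinct $G_k$-translates of $\K x_k$. It has
  degree $[G_k:G_{k-1}]$, and the $k$-th coordinate of $\nu(q_k)$ is $1$.
  So the vectors $\nu(q_k)$ form a basis, and generate a cone
  $\Sigma(L,G)$ of volume $1/N(L)$.

  Let $f=f_n$ be a nonzero homogeneous invariant. We define
  $G_k$-semi-invariants $f_k\in\K[x_1,\dots,x_k]$ by descending
  induction. If $x_k^{a_k}$ is the largest power of $x_k$ dividing $f_k$,
  then $q_k^{a_k}$ divides $f_k$, and we let $f_{k-1}$ be the value of
  the quotient at $x_k=0$. By the definition of the order,
  $\nu(f_k)=a_k\nu(q_k)+\nu(f_{k-1})$. Hence $\nu(f)=\sum a_k\nu(q_k)$.
  This proves that $C(L,G)\subseteq\Sigma(L,G)$ for every representation
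  of every finite group.

  In our case $C$ is closed, so $C=\Sigma(L,G)$ by comparison of
  volumes. For each $k$, there is thus a homogeneous invariant
  $\varphi_k$ with $\nu(\varphi_k)=a\,\nu(q_k)$ for some integer $a>0$.
  For this invariant $a_k=a$ and the other $a_j$ vanish. Comparing
  degrees, we see that $\varphi_k\equiv q_k^a$ modulo $L_{>k}$, up to a
  nonzero scalar.

  Let $k\in I$, so that $k<n$ and $G_k\subseteq H$. Let $H'_k$ and $q'_k$
  be the group and the polynomial attached in the same way to the
  variable $x_k$ of $L'$ and the group $H$. Then $G_k\subseteq H'_k$.
  Reduce $\varphi_k$ modulo $Q+L_{>k}$. The result is $H'_k$-invariant,
  and it is a nonzero product of $G_k$-translates of $x_k$. Up to a
  scalar, it is therefore a power of $q'_k$. So the image of $\varphi_k$
  in $\K[L']^G$ has a positive multiple of $\nu(q'_k)$ as its initial
  exponent. This gives
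  $C(L',H)\subseteq\Sigma(L',H)\subseteq C(L',G)$, and the three cones
  are equal.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm.anybasis}]
  Put $L^{(1)}:=L$ and $L^{(i+1)}:=(L^{(i)})'$, until we reach $0$. Let
  $Q_i$ and $H_i$ be the representation and the subgroup attached to
  $L^{(i)}$, and let $B_i:=B(L^{(i)})$. The composition factors of $L$
  are those of all the $Q_i$ together. By construction and by
  lemma~\ref{lem.peel},
  \begin{equation}
    \label{eq.chain}
    B_i\subseteq H_i\cap B_{i+1},\qquad G=H_iB_{i+1}.
  \end{equation}

  (a) By~\eqref{eq.chain}, $[G:B_i]\geq[G:H_i]\,[G:B_{i+1}]$. As
  $\dim Q_i\leq[G:H_i]$, we get $\prod\dim Q_i\leq|G|$. A sum of integers
  greater than $1$ does not exceed their product, whence (a).

  (b) Let $E$ be irreducible of dimension $e\geq2$. Each $Q_i$ is a
  summand of the representation induced from a linear character of $H_i$.
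  By Frobenius reciprocity, the multiplicity of $E$ in $Q_i$ is at most
  the dimension of the eigenspace $E_i\subseteq E$ of this character. For
  $i<j$, \eqref{eq.chain} gives $G=H_iB_j=H_iH_j$. So $E_i\cap E_j=0$,
  since $E$ has no stable line. It now suffices to show that $E$ occurs
  in at most two of the $Q_i$.

  Suppose that it occurs in $Q_i$, $Q_j$ and $Q_k$, with $i<j<k$. The
  group $B_k$ is diagonalizable on $L^{(k)}$, so it acts on $E$ through
  an abelian group. Let $v\in E_j$ be nonzero. Since $G=B_kH_j$, the
  orbit $B_kv$ spans $E$. The group $B_j\subseteq H_j\cap B_k$ acts on
  $v$ by scalars and commutes with $B_k$ on $E$, so it acts on all of $E$
  by scalars. Then $G=B_jH_i$ stabilizes every line of $E_i\neq0$, a
  contradiction.
\end{proof}

\section{Finiteness of SAGBI bases in positive characteristic}

\begin{proof}[Proof of theorem~\ref{thm.charp}]
  Let $p$ be the characteristic. Choose a basis $x,y$ of $W$ such that
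  $\K y$ has $N\geq3$ translates. For $\ell\in W$, let $\ell(i)$ be its
  copy in the $i$-th summand, and put $x_i=x(i)$ and $y_i=y(i)$. Order
  the monomials by degree, then by total degree in the $x_i$, and then
  lexicographically with $x_1>\dots>x_m>y_1>\dots>y_m$. Then $N(L)=N$.
  Let $C'$ be the cone generated by the exponents of the monomials
  \begin{displaymath}
    x_i,\qquad x_iy_j\quad(i<j),\qquad
    x_{i_1}\cdots x_{i_{N-1}}y_j\quad(\text{arbitrary indices}).
  \end{displaymath}
  By lemma~\ref{lem.cone}, it suffices to show that $C'\subseteq C$ and
  $\vol C'\geq1/N$.

  \emph{The inclusion.} The generators of the first two kinds are
  $\mu(x_i)$ and $\mu(\Delta_{ij})$, where $\Delta_{ij}:=x_iy_j-x_jy_i$.
  Fix a monomial $M$ of the third kind, and put $i_N:=j$. Let
  $\ell_1,\dots,\ell_N$ span the translates of $\K y$, and choose
  $\lambda_s\in W$ with $\lambda_s\wedge\ell_s=x\wedge y$. Let $I_s$ be
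  the ideal generated by $\ell_s(1),\dots,\ell_s(m)$. It contains every
  $\Delta_{ik}=\lambda_s(i)\ell_s(k)-\lambda_s(k)\ell_s(i)$. Put
  \begin{displaymath}
    \Phi:=\prod_{t=1}^N\ell_t(i_t),\qquad
    M_s:=\ell_s(j)\prod_{t<N}\lambda_s(i_t),\qquad
    \Lambda_s:=\prod_{t<N,\ t\neq s}\lambda_s(i_t).
  \end{displaymath}
  For $t\neq s$, the form $\ell_t$ is a nonzero multiple of $\lambda_s$
  modulo $\ell_s$. Hence there are nonzero scalars $c_s$ such that
  \begin{displaymath}
    \Phi\equiv c_s(M_s-\Delta_{i_sj}\Lambda_s)\pmod{I_s^2},
  \end{displaymath}
  where the second term vanishes for $s=N$.

  For $s<N$, the polynomial $\Lambda_s^p$ has $p(N-2)\geq N-1$ linear
  factors. For each $t\neq s$, replace one of these factors
  $\lambda_s(i)$ by the multiple of $\ell_t(i)$ congruent to it modulo
  $I_s$. We obtain a form $\psi_s$ which is congruent to $\Lambda_s^p$
  modulo $I_s$, and lies in $I_t$ for all $t\neq s$. Since $p$-th powers
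  are additive, the homogeneous polynomial
  \begin{displaymath}
    f:=\Phi^p+\sum_{s<N}c_s^p\,\Delta_{i_sj}^p\,\psi_s
  \end{displaymath}
  is congruent to $c_s^pM_s^p$ modulo $I_s^{p+1}$ for every $s$. Each
  $g\in G$ sends some $\K\ell_s$ to $\K y$, so $gf$ is a nonzero multiple
  of $M^p$ modulo $(y_1,\dots,y_m)^{p+1}$. Thus $\mu(f)=p\,\nu(M)$, and
  $\nu(M)\in C$.

  \emph{The volume.} We use the bracketing of Greene and
  Kleitman~\cite{GK}; a similar matching appears in~\cite{CSW} for the
  vector invariants of a cyclic group of order $p$. Write a monomial as a
  word $y_1^{b_1}x_1^{a_1}\cdots y_m^{b_m}x_m^{a_m}$. Read each $x$ as an
  opening bracket and each $y$ as a closing one. The matched pairs are
  products $x_iy_j$ with $i<j$. The $k$ unmatched letters consist of $b$
  letters $y$ followed by $k-b$ letters $x$.

  Keep the indices and the matched letters, and let $b$ range from $0$ to
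  $k$. This does not change the matched pairs. An $x$ immediately
  followed by a $y$ is always matched to it, so no factor $x_iy_i$ is
  created, and the new words again have the above form. The monomials of
  each degree are thus partitioned into classes of $k+1$ elements, with
  $k$ depending on the class.

  If $b\leq k/N$, each unmatched $y$ can be grouped with $N-1$ unmatched
  letters $x$, so the exponent lies in $C'$. This accounts for
  $\lfloor k/N\rfloor+1\geq(k+1)/N$ elements of the class. So in every
  degree, $C'$ contains a proportion at least $1/N$ of the exponents, and
  $\vol C'\geq1/N$.
\end{proof}

\section{Conclusion}

The group $\sg_3$ permuting $m\geq3$ sets of three variables shows how
the answer depends on the field. In characteristic zero, no choice of a
basis in each set gives a finite SAGBI basis, whatever the term order.
In every positive characteristic, some choice does. Indeed, the action is
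triangularizable in characteristic $3$. Otherwise
theorem~\ref{thm.charp} applies to the two-dimensional summand, in which
$\K(x_1-x_2)$ has three translates, and lemma~\ref{lem.sum} adds the
trivial summands.

In characteristic zero, we expect theorem~\ref{thm.anybasis} to hold for
every term order. We have not proved this, and we know of no permutation
group for which all bases and all orders fail together. The residue
argument needs a decomposition of $L$ compatible with the flag, and a
general flag admits none. Bounding, in terms of $|G|$ alone, the number
of variables which occur in a facet of a polyhedral initial cone seems
the natural next step.

\end{document}
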